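\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\sqrt{-1}}\newcommand{\cC}{\mathcal C}\newcommand{\sO}{\mathscr O}
\newcommand{\fd}{\mathfrak d}\newcommand{\fg}{\mathfrak g}\newcommand{\fs}{\mathfrak s}\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem*{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title{Limits of Hodge structures without a K\"ahler total space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a degeneration of compact K\"ahler manifolds over the disk has a polarized limiting mixed Hodge structure even when its total space is not K\"ahler. The central fiber may be non-reduced, and we only ask that each of its components lie in Fujiki's class $\mathscr C$. The family need not be polarizable, so the polarization of the limit is part of the conclusion. In degrees at most two, we also identify Steenbrink's weight filtration with the monodromy filtration and prove the local invariant cycle theorem.
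\end{abstract}
\maketitle

\section{Introduction}

\subsection{Limits of Hodge structures}
Let $f\colon X\to\Delta$ be a proper holomorphic map with connected fibers from a complex manifold of dimension $n+1\geq2$ onto a disk, which we shrink when necessary. Assume that $f$ is smooth over $\Delta^*$ and that the central fiber $Y=\sum e_iY_i$ has simple normal crossing support. The limit of the cohomology of the fibers $X_t$ is the vector space
\[
\mathbf H^k\bigl(X,\Omega^{\bullet+n}_{X/\Delta}(\log Y)|_Y\bigr).
\]
The residue of the Gauss--Manin connection acts on it, with Jordan decomposition $R=R_s+R_n$. For $a\in[0,1)\cap\Q$, the $a$-eigenspace of $R_s$ is the hypercohomology of
\[
C^\bullet_a=\Omega^{\bullet+n}_{X/\Delta}(\log Y)\otimes\sO_X(-\lceil aY\rceil)/\sO_X(-\lfloor aY\rfloor-Y_{\rm red}),
\]
and the stupid filtration gives it a Hodge filtration $F$. Building on the work of Steenbrink \cite{Ste76} and of Guill\'en and Navarro Aznar \cite{GNA}, Q.~Chen proved the following.

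\begin{theorem}[{\cite[Theorem A]{Chen}}]
Suppose that $X$ is K\"ahler. Then every eigenspace of $R_s$ on
\begin{equation}\label{eq:graded}
\bigoplus_{k,l}\gr^{W(R_n)}_l\mathbf H^k\bigl(X,\Omega^{\bullet+n}_{X/\Delta}(\log Y)|_Y\bigr)
\end{equation}
is a polarized bigraded Hodge--Lefschetz structure of central weight $n$. Here $W(R_n)$ is the monodromy filtration, and the two Lefschetz operators come from $R_n$ and from the K\"ahler class of $X$.
\end{theorem}

The hypothesis on $X$ is much stronger than a hypothesis on the fibers. It forces one cohomology class to stay of type $(1,1)$ on all of them. This already fails for some smooth families of K3 surfaces; see \cite[\S5]{JChen}.

\subsection{Main results}
We replace the hypothesis on $X$ by a condition on the individual fibers:
\begin{itemize}
\item[(K)] $X_t$ is K\"ahler for every $t\neq0$, and every $Y_i$ is in Fujiki's class $\mathscr C$, that is, bimeromorphic to a compact K\"ahler manifold.
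\end{itemize}
No compatibility between the various K\"ahler classes is required.

\begin{thmA}\label{thm:main}
Assume {\rm(K)}. There is a monodromy invariant class $L\in H^2(X_t,\R)$ such that every eigenspace of $R_s$ on \eqref{eq:graded} is a polarized bigraded Hodge--Lefschetz structure of central weight $n$, with Lefschetz operators given by $R_n$ and $L$ and with polarization given by the cup product. In particular, $F$ and the monodromy filtration define a limiting mixed Hodge structure in every degree.
\end{thmA}

Under (K), the family has a semistable model with K\"ahler components. Steenbrink's spectral sequence for this model defines a second filtration $W$ on the limit. The main step in the proof of Theorem~\ref{thm:main} compares the two filtrations in degree two.

\begin{thmA}\label{thm:lic}
Assume {\rm(K)}, and let $m\leq2$ or $m\geq2n-2$. Then $W$ is the monodromy filtration of $H^m(X_t,\Q)$, centered at $m$. Moreover, every monodromy invariant class in $H^m(X_t,\Q)$ comes from $H^m(Y,\Q)$.
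\end{thmA}

\subsection{What is new}
The earlier results that we know of start from a global positive class. This is a polarization of the variation of Hodge structure in \cite{Sch,SS}, and a single class that is K\"ahler on all the $Y_i$ in \cite{GNA}. It is a relative K\"ahler class in \cite{Chen,Sai,Moc}, and a relatively ample class in the logarithmic results of \cite{Fuj14,FN20,FN23}. Without such a class, Steenbrink's mixed Hodge structure still exists, but his construction provides neither a polarization nor a comparison with the monodromy filtration. The papers \cite{Voi,San} go in the opposite direction, from the central fiber to the nearby ones. Limits with a smooth central fiber are studied in \cite{Pop,Li}.

Condition (K) does not make the family polarizable. For example, consider the complex tori with period matrix $(I,Z)$, where
\[
Z=\begin{pmatrix}3\zeta+t&t^2\\t^3&3\zeta\end{pmatrix},\qquad t=e^{2\pi\ii\zeta}.
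\]
Mumford's construction fills in this family with a union of toric surfaces. The six maximal minors of $(I,Z)$ are linearly independent functions of $\zeta$, so no nonzero real class stays of type $(1,1)$.

The assumption on the smooth fibers cannot be omitted: Hopf surfaces have $b_2=0$ and degenerate to unions of rational surfaces. We do not know whether Theorem~\ref{thm:main} needs the assumption on the $Y_i$, or whether Theorem~\ref{thm:lic} holds in the remaining degrees.

\subsection{Strategy overview}
We pass to a semistable model and study the fibers $X_y$ over $t=e^{-2\pi y}$ as $y\to\infty$. The filtration $W$ defines a rescaled norm $\|\cdot\|_y$ on cohomology. We define a matching Hermitian metric $\eta_y$ on $X_y$, and call $M(\omega)=\int_{X_y}\omega\wedge\eta_y^{n-1}$ the \emph{mass} of a K\"ahler form $\omega$. The constants implied by $\lesssim$ never depend on $y$ or on $\omega$.

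\begin{thmA}\label{thm:mass}
There is a linear form $\ell$ on $H^2(X_y,\R)$, independent of $y$, such that
\[
\|[\omega]\|_y\lesssim M(\omega)\lesssim\ell([\omega])
\]
for all large $y$ and all K\"ahler forms $\omega$ on $X_y$.
\end{thmA}

The form $\ell$ plays the role of Popovici's strongly Gauduchon metrics \cite{Pop} for a singular central fiber. Next we show that the K\"ahler cones can collapse only very slowly.

\begin{thmA}\label{thm:volume}
For a very general choice of the ray, and all large $y$, there is a K\"ahler class $\alpha_y$ on $X_y$ with $\int\alpha_y^n=1$ and $\ell(\alpha_y)\lesssim\log y$.
\end{thmA}

The proof uses an integral, modeled on the characteristic function of a convex cone \cite{Vin}, whose value is unchanged when the Hodge structure moves. Yau's theorem then gives lower bounds for the norms of holomorphic $2$-forms, and these imply that $W$ is the monodromy filtration on $H^2$. Finally we factor the period map into a part that is trivial on $H^2$ and a part that is determined by $H^2$. Replacing the second part by an $\mathrm{SL}_2$-orbit produces a polarized variation with the same graded limit, to which Schmid's theorem applies.

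\subsection{Outline}
We collect the background in \S\ref{sec:pre}. Theorems~\ref{thm:mass} and~\ref{thm:volume} are proved in \S\ref{sec:mass} and \S\ref{sec:volume}. We treat degree two in \S\ref{sec:two}, prove Theorem~\ref{thm:main} in \S\ref{sec:limit}, and finish Theorem~\ref{thm:lic} in \S\ref{sec:lic}.

\section{Preliminaries}\label{sec:pre}

\subsection{Semistable models}
\begin{lem}
Under {\rm(K)}, there is a projective modification of $X$, isomorphic over $\Delta^*$, whose central fiber has simple normal crossing support and K\"ahler components.
\end{lem}
\begin{proof}
On a given projective modification with normal crossing fiber, choose a non-K\"ahler component $E$ whose image $Z\subset X$ has the largest dimension. The space $Z$ is in class $\mathscr C$. By Hironaka's Chow lemma, the blow-up $Z'$ of some nonzero ideal $\mathscr J\subset\sO_Z$ is K\"ahler. Principalize, in the total space, the ideal of the subspace of $E$ defined by $\mathscr J$, keeping normal crossings.

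The strict transform of $E$ is projective over $Z'$, hence K\"ahler. K\"ahler components stay K\"ahler, and the new components map into $V(\mathscr J)$, which has smaller dimension than $Z$. Components over points are projective, so the process terminates.
\end{proof}

Semistable reduction \cite{KKMS} now gives, after a base change $t=s^e$, a model $X'$ with reduced central fiber $Y'$. Its components are projective over K\"ahler manifolds, hence K\"ahler.

Let $\tilde X$ be the normalized base change of the original $X$, and let $\pi\colon X'\to\tilde X$ be the induced map. Both spaces are toroidal and $\pi$ is an isomorphism off the central fibers, so $\mathbf R\pi_*\Omega^p_{X'}(\log)=\Omega^p_{\tilde X}(\log)$. (For a toroidal resolution this holds because toric singularities are rational, and normal crossing models are compared in \cite[\S1]{EV}.) The same formula for relative forms follows by induction on $p$. On the other hand, the direct image of $\sO_{\tilde X}$ on $X$ is $\bigoplus_{j=0}^{e-1}s^{-j}\sO_X(-\lceil jY/e\rceil)$. Reducing modulo $s$, we get a filtered isomorphism
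\[
\mathbf H^k\bigl(\Omega^{\bullet+n}_{X'/\Delta}(\log Y')|_{Y'}\bigr)\simeq\bigoplus_a\mathbf H^k(C_a^\bullet).
\]
The summands are the eigenspaces of the semisimple part $T_s$ of the original monodromy $T$; see \cite[\S2]{Ste77}.

From now on we write $X$, $Y$, $t$ for $X'$, $Y'$, $s$. Put $t=e^{2\pi\ii\zeta}$ and $\zeta=x+\ii y$. We identify the real cohomology algebras of all the fibers $X_\zeta$ with one algebra $H$, and write $F_\zeta$ for their Hodge filtrations. Then
\[
T=T_se^{N/e},\qquad F_{\zeta+1/e}=TF_\zeta,\qquad F=\lim_{y\to\infty}e^{-\zeta N}F_\zeta,
\]
where $N$ is a nilpotent derivation of $H$, proportional to $R_n$. In particular $T_sF=F$.

To prove Theorem~\ref{thm:main}, we must find $L\in H^2$ with $NL=0$ and $T_sL=L$ such that:
\begin{itemize}
\item[(P1)] $F$ induces a Hodge structure of weight $m+k$ on $\gr^{W(N)}_kH^m$;
\item[(P2)] $L$ acts with type $(1,1)$ on these, and $L^{n-m}\colon H^m\to H^{2n-m}$ is bijective for $m\leq n$;
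\item[(P3)] for $m\leq n$ and $k\geq0$, the form $(-1)^{m(m-1)/2}\int L^{n-m}u\cdot N^kv$ polarizes $\ker L^{n-m+1}\cap\ker N^{k+1}\subset\gr^{W(N)}_kH^m$.
\end{itemize}
Up to normalizing constants, these are the conditions (pbHL1)--(pbHL3) of \cite{Chen}. They pass to the eigenspaces of $T_s$, because $T_s$ has finite order and preserves all the data.

\subsection{Steenbrink's mixed Hodge structure}
Write $Y_J=\bigcap_{j\in J}Y_j$. Each connected component of $Y_J$ counts as a separate simplex of the dual complex; we suppress this in the notation. The following facts only require the $Y_i$ to be K\"ahler. For (S1) and (S2), see \cite{Ste76,Ste95} and \cite[Chapter 11]{PS}.

(S1) The sheaves $R^qf_*\Omega^p_{X/\Delta}(\log Y)$ are locally free, and $F(t)=e^{-\zeta N}F_\zeta$ extends holomorphically to $t=0$ with $F(0)=F$. The triple $(H^m,W,F)$ is a mixed Hodge structure with types $(p,q)$ in $[0,m]^2$, and $N$ has type $(-1,-1)$.

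(S2) The space $\gr_0^WH^1$ is the first cohomology of the dual complex. The space $\gr_2^WH^1$ consists of the $1$-cocycles $(v_{ij})$ with $\sum_jv_{ij}[Y_{ij}]=0$ in $H^2(Y_i)$ for all $i$. The map $N$ sends a cocycle to its class, up to a nonzero constant.

(S3) Let $X^\flat$ be the closure of $\{t>0\}$ in the real oriented blow-up of $X$ along the $Y_i$. Let $\mathscr B$ be the direct image on $X$ of its complex of smooth forms, so that $H=\mathbf H^*(Y,\mathscr B|_Y)$. Then $W_{m+w}H^m$ is the image of the hypercohomology of the \v Cech complex
\begin{equation}\label{eq:cech}
\operatorname{Tot}_p\bigoplus_{|J|=p+1}\bigl(\tau_{\leq w+p}\mathscr B\bigr)|_{Y_J}.
\end{equation}
Over $\C$ one may use instead the relative logarithmic forms restricted to $Y_J$ that have at most $w+p$ logarithmic factors.

This is the mixed Hodge complex of \cite[\S5]{Kaw}. It gives Steenbrink's filtration, because the comparison map of \cite[\S5]{Fuj14}, followed by projection to relative forms, is a bijective morphism of mixed Hodge structures.

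By (S3), the cup product is a morphism of mixed Hodge structures. Write $F=e^{\ii\delta}\hat F$, where $(W,\hat F)$ is Deligne's real splitting \cite[(2.20)]{CKS}, with bigrading $\hat I^{p,q}$. Let $D$ act by $p+q-m$ on $\hat I^{p,q}H^m$. The splitting is compatible with morphisms and tensor products. Hence $D$ and $\delta$ are real derivations that vanish on $H^{2n}$, we have $[D,N]=-2N$ and $[\delta,N]=0$, and $\delta$ lowers $W$ by two. Fix a norm $|\cdot|$ on $H$ and set
\[
\|u\|_y=|y^{D/2}u|.
\]
On $H^2$ we have $|u|\lesssim y\|u\|_y$.

Let $\Psi_p=e^{\ii\delta}\bigoplus_{a\leq p}\hat I^{a,*}$. For small $t$, the spaces $F^p(t)\cap\Psi_p$ form a multiplicative splitting of $\Psi$. The map that carries the splitting at $0$ to the splitting at $t$ and is the identity on $\gr^\Psi$ is therefore a unipotent algebra automorphism $e^{\Gamma(t)}$. Thus
\begin{equation}\label{eq:normal}
F_\zeta=e^{\zeta N}e^{\Gamma(t)}e^{\ii\delta}\hat F,
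\end{equation}
where $\Gamma(t)$ is a holomorphic family of derivations and $\Gamma(0)=0$.

Choose a K\"ahler form $\kappa_i$ on each $Y_i$, and put $a_{ij}=\int_{Y_{ij}}\kappa_i^{n-1}$. These numbers are positive on the edges of the dual complex, but in general $a_{ij}\neq a_{ji}$.

\begin{lem}\label{lem:one}
The map $N\colon\gr^W_2H^1\to\gr^W_0H^1$ is bijective.
\end{lem}
\begin{proof}
If $v_{ij}=u_j-u_i$ lies in $\gr_2^WH^1$, then $\sum_ja_{ij}(u_j-u_i)=0$ for all $i$. By the maximum principle, $u$ is constant. So the map is injective. The two spaces have the same dimension by (S1) and the equality $h^{1,0}(X_t)=h^{0,1}(X_t)$.
\end{proof}

\subsection{The Hodge--Riemann cone}
Let $Z$ be a connected compact K\"ahler manifold of dimension $d\geq1$. Let $h$ be the real derivation that acts by $\ii(p-q)$ on $H^{p,q}(Z)$, and let $C=e^{\pi h/2}$ be the Weil operator. The map $\theta(u)=C^{-1}\bar u$ is an antilinear ring automorphism. Its fixed space in degree two is
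\[
V_Z=H^{1,1}_\R\oplus\ii\,(H^{2,0}\oplus H^{0,2})_\R,
\]
and $\pr=(1+C)/2$ is the projection to the first summand. Put $\vol(\alpha)=\int\alpha^d$.

Among the $\alpha\in V_Z$ that satisfy hard Lefschetz, let $\cC_Z$ be the connected component containing the K\"ahler cone. It is preserved by every connected group of graded algebra automorphisms commuting with $\theta$. By continuity, for $\alpha\in\cC_Z$ and $m\leq d$ the Hermitian form
\begin{equation}\label{eq:HR}
(-1)^{m(m-1)/2}\int\alpha^{d-m}u\,\theta(v)
\end{equation}
is positive definite on the $\alpha$-primitive part of $H^m(Z,\C)$.

\begin{lem}\label{lem:cone}
\leavevmode
\begin{enumerate}
\item The cone $\cC_Z$ is convex, and $\vol^{1/d}$ is concave on its closure.
\item We have $\vol(\pr\alpha)\geq\vol(\alpha)$ on the closure of $\cC_Z$.
\item For a fixed K\"ahler class $\alpha_0$, we have $|\alpha|\lesssim\int\alpha_0^{d-1}\alpha\lesssim|\pr\alpha|$ on $\cC_Z$.
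\end{enumerate}
\end{lem}
\begin{proof}
We use the Hodge--Tate case of \cite[Proposition 1.2.2]{KK}, which reads as follows. Let $A=\bigoplus_{k=0}^rA^k$ be a real vector space with a nondegenerate symmetric form pairing $A^k$ with $A^{r-k}$. In a space of commuting self-adjoint operators of degree one, consider those $\alpha$ that satisfy hard Lefschetz and for which $(-1)^k\langle\alpha^{r-2k}u,u\rangle$ is positive definite on the primitive part of each $A^k$. Then every connected component of this set is convex.

Apply this to the even and to the odd part of $H^*(Z,\C)$, with the form $\operatorname{Re}\int u\,\theta(v)$. It follows that $\cC_Z$ is convex. The other assertions are trivial if $d=1$. Otherwise, \eqref{eq:HR} for $m=2$ says that the Hessian of $\vol$ is Lorentzian, which gives concavity. Since $C$ preserves $\cC_Z$ and $\vol$, we get (2).

Concavity and homogeneity give $\int\beta^{d-1}\alpha\geq0$ for $\alpha,\beta\in\cC_Z$. The map $\beta\mapsto\beta^{d-1}\in V_Z^*$ is open on $\cC_Z$, so $\alpha_0^{d-1}$ is interior to the dual cone. As $\int\alpha_0^{d-1}\alpha=\int\alpha_0^{d-1}\pr\alpha$, this proves (3).
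\end{proof}

We also need the theorem of Demailly and P\u aun \cite{DP}: the K\"ahler cone of $Z$ is a connected component of the set of real $(1,1)$-classes that have positive volume on every irreducible subvariety.

\subsection{Very general fibers}
\begin{lem}\label{lem:general}
For $\zeta_0$ outside a countable set, every irreducible subvariety $Z\subset X_{\zeta_0}$ has the following property. Over a neighborhood of $\zeta_0$ there are a smooth family of compact K\"ahler manifolds $\tilde Z_\zeta$ and a family of maps $\iota_\zeta\colon\tilde Z_\zeta\to X_\zeta$, such that $\iota_{\zeta_0}$ is a resolution of $Z$.
\end{lem}
\begin{proof}
The relative Douady space has countable topology \cite{Fki}. Apply resolution of singularities to its universal family, then generic smoothness and induction on dimension. This covers the space by countably many connected manifolds, over each of which the members have a simultaneous projective resolution, and whose map to $\Delta^*$ is either constant or a submersion. Exclude the values of the constant maps, and take local sections of the submersions.
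\end{proof}

After rotating $t$, we may assume that the ray $\zeta=\ii y$ avoids this countable set. Rotation changes $F$ by some $e^{xN}$, which does not affect our assertions. We write $X_y$ for the fibers over the ray. In \S\S\ref{sec:mass}--\ref{sec:two} we assume $n\geq2$; for $n=1$ the space $H^2$ is one-dimensional and the results there are trivial.

\section{The mass of a K\"ahler form}\label{sec:mass}

\subsection{A Hermitian metric}
Let $s_i$ be the canonical section of $\sO_X(Y_i)$. Choose metrics with $\prod\|s_i\|=|t|$, and put $r_i=-\frac1{2\pi}\log\|s_i\|$. Then $\sum r_i=y$, the $r_i$ are bounded below, and $dd^cr_i$ extends smoothly to $X$. Fix a Hermitian form $\eta$ on $X$, and define on $X_y$
\[
\beta=\frac1y\sum_idr_i\wedge d^cr_i,\qquad\eta_y=\eta+\beta.
\]
In coordinates $(z_0,\dots,z_k,w)$ with $t=z_0\cdots z_k$, the metric $\eta_y$ is uniformly equivalent to
\begin{equation}\label{eq:metric}
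\sum_{j=0}^k\Bigl(|z_j|^2+\frac1y\Bigr)\Bigl|\frac{dz_j}{z_j}\Bigr|^2+|dw|^2.
\end{equation}
On $X_y$, the term with the smallest $|z_j|$ is dominated by the others. Each of the others has bounded area on the annulus $|t|\leq|z_j|\leq1$. Hence
\begin{equation}\label{eq:volbound}
\int_{X_y}\eta_y^n\lesssim1.
\end{equation}

Pull $\kappa_i$ back to a neighborhood $U_i$ of $Y_i$ by the nearest point projection for $\eta$, and add $dd^c\|s_i\|^2$. The result, again denoted by $\kappa_i$, is a closed real $2$-form that is positive of type $(1,1)$ at the points of $Y_i$. After shrinking $U_i$, the $(q,q)$-part of $\kappa_i^q$ dominates a positive multiple of $\eta^q$ for each $q$, in the sense of strong positivity.

\begin{lem}\label{lem:mass}
For a K\"ahler form $\omega$ on $X_y$, we have $M(\omega)\lesssim\int_{X_y}\omega\wedge\eta^{n-1}$.
\end{lem}
\begin{proof}
Put $M_p=\int\omega\wedge\beta^p\wedge\eta^{n-1-p}$. It suffices to show that $M_p\lesssim\sum_{q<p}M_q$ for $1\leq p\leq n-1$. The closed form $\tilde\beta=dd^c(\sum r_j^2/2y)$ differs from $\beta$ by a form that is bounded with respect to $\eta$.

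Let $\epsilon=1/(4n+4)$. Choose a smooth convex function $\chi$ that vanishes on $(-\infty,2\epsilon]$ and satisfies $\chi''\geq1$ on $[3\epsilon,2]$. Let $u=r_i+ar_j$ with $a\in\{0,\epsilon\}$. For large $y$, the function $y\chi(u/y)$ on $X_y$ is supported in $U_i$. By Stokes' theorem,
\[
\int_{X_y}\omega\wedge\Bigl(\chi''(u/y)\frac{du\wedge d^cu}{y}+\chi'(u/y)\,dd^cu\Bigr)\wedge\tilde\beta^{p-1}\wedge\kappa_i^{n-1-p}=0.
\]
Expand $\tilde\beta$, and note that $0\leq du\wedge d^cu/y\leq2\beta$. Every term but one has at most $p-1$ factors that are not bounded with respect to $\eta$. Therefore
\[
\int_{X_y}\chi''(u/y)\,\omega\wedge\frac{du\wedge d^cu}{y}\wedge\beta^{p-1}\wedge\eta^{n-1-p}\lesssim\sum_{q<p}M_q.
\]
At every point of $X_y$, some $r_i$ is at least $4\epsilon y-O(1)$. For this $i$ we have $\chi''(u/y)\geq1$ for all $j$ and $a$, and $\beta\lesssim\sum_{j,a}du\wedge d^cu/y$. Summing over $i$, $j$ and $a$ gives the claim.
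\end{proof}

\subsection{Forms of a given weight}
Choose a smooth nondecreasing function $\varphi$ with $\varphi(r)=0$ for $r\leq r_*$ and $\varphi(r)=r$ for $r\geq r_*+1$, where $r_*$ is a large constant. Put
\[
\Sigma=\sum_j\varphi(r_j)=y+O(1),\qquad\rho_i=\varphi(r_i)/\Sigma.
\]
For $J=(j_0,\dots,j_p)$, consider the Whitney form
\[
\rho_J=p!\sum_k(-1)^k\rho_{j_k}\,d\rho_{j_0}\wedge\dots\wedge\widehat{d\rho_{j_k}}\wedge\dots\wedge d\rho_{j_p}.
\]
It is supported near $Y_J$, and $|\rho_J|_{\eta_y}\lesssim y^{-p/2}$.

Let $\gamma=(\gamma_J)$ be a \v Cech cochain of germs of sections of $\mathscr B$ along the $Y_J$. If $r_*$ is large enough, then $I(\gamma)=\sum_J\rho_J\wedge\gamma_J$ is a form on $\{0<t\ll1\}$. Since $d\rho_J=\sum_l\rho_{lJ}$, the map $I$ takes the total differential to $d$. Since $\sum\rho_i=1$, it is a left inverse of the augmentation. Thus, for a cocycle $\gamma$, the form $I(\gamma)$ represents the class of $\gamma$ on every $X_y$.

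\begin{lem}\label{lem:forms}
Every class in $W_{m+w}H^m$ is represented on $X_y$ by a form of pointwise $\eta_y$-norm $O(y^{w/2})$.
\end{lem}
\begin{proof}
Tensoring \eqref{eq:cech} over $\R$ with the smooth de Rham complex of $X$ gives a fine resolution. Represent the class by a cocycle in this resolution, and apply the wedge product. We get a cocycle $\gamma$ in which $\gamma_J$, for $|J|=p+1$, is locally a finite sum of products of a smooth form on $X$ and a smooth form on $X^\flat$ of degree at most $w+p$. By \eqref{eq:metric}, smooth $1$-forms on $X^\flat$ have norm $O(y^{1/2})$. Hence $|\rho_J\wedge\gamma_J|_{\eta_y}\lesssim y^{-p/2}y^{(w+p)/2}$.
\end{proof}

\subsection{Construction of the linear form}
\begin{proof}[Proof of Theorem~\ref{thm:mass}]
The $k$-eigenspace of $D$ in $H^2$ is Poincar\'e dual to the $(-k)$-eigenspace in $H^{2n-2}$. By Lemma~\ref{lem:forms}, the component of $[\omega]$ in it has norm $O(y^{-k/2}M(\omega))$. This is the first inequality. For the second, we glue the forms $\kappa_i^{n-1}$.

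\emph{Step 1: the weights.} The numbers $a_{ij}$ are the transition rates of an irreducible Markov chain. Let $(\lambda_i)$ be its stationary distribution. Then $\lambda_i>0$, and
\[
c_{ij}=\lambda_ia_{ij}-\lambda_ja_{ji}
\]
is a $1$-cycle on the dual complex. For $v\in\gr_2^WH^1$ we have
\[
\sum_{i<j}c_{ij}v_{ij}=\sum_i\lambda_i\sum_ja_{ij}v_{ij}=0.
\]
By Lemma~\ref{lem:one}, the cycle is a boundary. So $c_{ij}=\sum_kc_{ijk}$ with $c_{ijk}$ alternating.

\emph{Step 2: the cocycle.} For each triangle, choose a small chart at a general point of $Y_{ijk}$, with coordinates $(z_i,z_j,z_k,w)$ and $t=z_iz_jz_k$. Let $\nu_{ijk}$ be the product of a compactly supported top-degree form in $w$, of integral $1/2\pi$, with radial cut-off functions in $z_i$, $z_j$ and $z_k$ that equal $1$ near $0$. Put
\[
\gamma_i=\lambda_i\kappa_i^{n-1},\qquad\gamma_{ij}=\sum_kc_{ijk}\,d\arg z_k\wedge\nu_{ijk}.
\]
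The \v Cech differential of $(\gamma_{ij})$ vanishes, because $d\arg z_i+d\arg z_j+d\arg z_k=0$ on $X^\flat$. So the total differential of $\gamma$ is the $1$-cochain $\gamma_j-\gamma_i-d\gamma_{ij}$. Its entries are smooth closed forms on $X$ near $Y_{ij}$, and their integrals over $Y_{ij}$ are $-c_{ij}+\sum_kc_{ijk}=0$.

Consider the complex of cochains of smooth forms on $X$ of \v Cech degree $p\geq1$. Its cohomology in degree $2n-1$ embeds into $\bigoplus H^{2n-2}(Y_{ij})$, since $H^{2n-1-p}(Y_J)=0$ for $|J|=p+1\geq3$ by dimension. Hence there is a cochain $\xi$ in this complex such that $\gamma-\xi$ is a cocycle. Define
\[
\ell([\omega])=\int_{X_y}\omega\wedge I(\gamma-\xi).
\]
This linear form is independent of $y$.

\emph{Step 3: positivity.} The form $I(\xi)$ has norm $O(y^{-1/2})$. The triangle $ijk$ contributes to $I(\gamma)$ a constant multiple of
\[
\nu_{ijk}\wedge\sum_{\rm cyclic}\rho_i\,(d\rho_j\wedge d\arg z_k-d\rho_k\wedge d\arg z_j).
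\]
On $X_y$ the form $d\Sigma$ is bounded with respect to $\eta$, because $\sum dr_j=0$. Therefore $d\rho_j=-d\log|z_j|/(2\pi\Sigma)$ up to a form of $\eta$-norm $O(1/y)$. Up to an error of $\eta_y$-norm $O(y^{-1/2})$, the bracket is then a multiple of
\[
\operatorname{Im}\Bigl(\frac{dz_j}{z_j}\wedge\frac{dz_k}{z_k}\Bigr),
\]
whose product with $\omega\wedge\nu_{ijk}$ vanishes by type. The remaining part of $I(\gamma)$ is $\sum\rho_i\lambda_i\kappa_i^{n-1}$. So there is a constant $c>0$ with
\[
\ell([\omega])\geq c\int_{X_y}\omega\wedge\eta^{n-1}-O(y^{-1/2})M(\omega).
\]
Lemma~\ref{lem:mass} completes the proof.
\end{proof}

\section{K\"ahler classes of volume one}\label{sec:volume}

\subsection{Transport of the K\"ahler cone}
Let $h_\zeta$ be the Hodge derivation of $X_\zeta$. Let $\fg$ be the real Lie algebra generated by all the $h_\zeta$, and let $G$ be the corresponding connected group. It acts on the algebra $H$ and preserves the integral. Since $h_\zeta$ is real analytic in $\zeta$, the $h_\zeta$ over any nonempty open set already generate $\fg$.

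Along a smooth path $\zeta(s)$, the $h_{\zeta(s)}$ are conjugate semisimple operators. So we can solve $\dot h=[A,h]$ with $A(s)\in\fg$ smooth. Integrating gives a path $g_s\in G$, starting at $1$, that carries the initial Hodge structure to that of $X_{\zeta(s)}$. The K\"ahler condition is open in families by Kodaira--Spencer. Hence $g_s$ also carries the initial cone $\cC$ to $\cC_{X_{\zeta(s)}}$.

Fix a large $y_0$, and let $g_y$ be such a path along our ray, with $g_{y_0}=1$. The next lemma adapts the deformation argument of \cite{DP}.

\begin{lem}\label{lem:transport}
If $\alpha$ is K\"ahler on $X_{y_0}$, then $g_y\alpha$ is K\"ahler on $X_y$ for all $y\geq y_0$.
\end{lem}
\begin{proof}
Otherwise there is a first $y$ at which this fails. Choose a K\"ahler class $\kappa$ on $X_y$, and let $\alpha'$ lie on the segment from $\kappa$ to $g_y\alpha$. For $s<y$ close to $y$, the class $g_sg_y^{-1}\alpha'$ is K\"ahler on $X_s$.

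Let $Z\subset X_y$ be irreducible of dimension $d$. By Lemma~\ref{lem:general}, $[Z]$ is the class of an effective cycle on all nearby fibers. So $\fg$ annihilates $[Z]$, and for $s$ close to $y$,
\[
\int[Z]\cdot(\alpha')^d=\int[Z]\cdot(g_sg_y^{-1}\alpha')^d>0.
\]
By Demailly--P\u aun, $g_y\alpha$ is K\"ahler. This is a contradiction.
\end{proof}

\subsection{A second real form}
Let $\theta$, $V$, $\pr$ and $\cC$ refer to $X_{y_0}$. Conjugation by $\theta$ is an antilinear involution of $\fg_\C$. Its fixed points are a real form $\fg'$ of $\fg_\C$. Let $G'$ be the closure in $\mathrm{GL}(V)$ of the group generated by $\exp\fg'$. It is connected and preserves $\cC$ and $\vol$. It lies in $\mathrm{SL}(V)$, because the $h_\zeta$ have trace zero on $H^2$.

Fix a K\"ahler class $\alpha_0$ of volume one on $X_{y_0}$, and put $\mathcal O=G'\alpha_0\subset\cC$.

\begin{lem}\label{lem:project}
For $\alpha\in\mathcal O$, the class $\pr\alpha$ is K\"ahler on $X_{y_0}$ and has volume at least one.
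\end{lem}
\begin{proof}
Let $Z\subset X_{y_0}$ be irreducible of dimension $d\geq1$, and take $\iota_\zeta\colon\tilde Z_\zeta\to X_\zeta$ as in Lemma~\ref{lem:general}. Write $\iota\colon\tilde Z\to X_{y_0}$ for the member over $y_0$. The pairs of Hodge derivations of $X_\zeta$ and $\tilde Z_\zeta$ generate a Lie algebra that maps onto $\fg$ and intertwines $\iota^*$. Its $\theta$-fixed real form maps onto $\fg'$.

So if $g$ is a product of elements of $\exp\fg'$, then $\iota^*g\alpha_0=\tilde g\,\iota^*\alpha_0$ for some $\tilde g$ that preserves $\cC_{\tilde Z}$ and the volume. The class $\iota^*\alpha_0$ is nef, hence lies in the closure of $\cC_{\tilde Z}$. Lemma~\ref{lem:cone}(2) gives
\[
\int_Z(\pr g\alpha_0)^d\geq\int_Z\alpha_0^d>0.
\]
By continuity this holds for all $g\in G'$. As $G'$ is connected, the Demailly--P\u aun theorem applies.
\end{proof}

Let $dg$ be a left Haar measure on $G'$.

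\begin{lem}\label{lem:haar}
There is a constant $A$ such that, for all $y\geq y_0$ and $r\geq1$, the set
\[
\{g\in G':|g_y\pr g\alpha_0|\leq r\}
\]
has measure $O(r^A)$.
\end{lem}
\begin{proof}
Let $g_1,g_2$ lie in the set, and put $u=g_1^{-1}g_2$. By Lemma~\ref{lem:cone}(2),
\[
\vol(\alpha_0+u\alpha_0)=\vol(g_1\alpha_0+g_2\alpha_0)\leq\vol\bigl(g_y\pr(g_1\alpha_0+g_2\alpha_0)\bigr)\lesssim r^n.
\]
The polynomial $s\mapsto\vol(\alpha_0+su\alpha_0)$ is positive and increasing on $[0,1]$, so its coefficients are $O(r^n)$. In particular $\int\alpha_0^{n-1}\cdot u\alpha_0\lesssim r^n$. Applying Lemma~\ref{lem:cone}(3) to $u(\alpha_0\pm v)$ for small $v$ gives $\|u\|\lesssim r^n$.

It remains to see that balls for the operator norm have polynomial measure. Since $\det u=1$, the norm $\|u^{-1}\|$ is bounded by a power of $\|u\|$. Also $\|u^{-1}u'-1\|\leq\|u^{-1}\|\|u'-u\|$. So a ball is covered by polynomially many left translates of the compact set $\{u\in G':\|u-1\|\leq1/2\}$.
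\end{proof}

\subsection{An invariant integral}
\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Let $\mathcal T$ be the set of complex linear forms $\lambda$ on $H^2_\C$ such that $\operatorname{Re}\lambda(\alpha)\geq\epsilon|\alpha|$ on $\mathcal O$ for some $\epsilon>0$. It is open and convex. By Lemma~\ref{lem:haar} for $y=y_0$, the formula
\[
\Xi(\lambda)=\int_{G'}e^{-\lambda(g\alpha_0)}\,dg
\]
defines a holomorphic function on $\mathcal T$. It is positive at $\lambda=\alpha_0^{n-1}$, so it is not identically zero. It is invariant under $G'$. Being holomorphic, it is annihilated by $\fg'\otimes\C=\fg_\C$, and hence by $\fg$.

If $\lambda$ is real on $H^2$, then $\operatorname{Re}\lambda(\alpha)=\lambda(\pr\alpha)$ for $\alpha\in V$. Thus $\ell\in\mathcal T$, by Theorem~\ref{thm:mass} and Lemmas~\ref{lem:cone}(3) and~\ref{lem:project}. The Taylor series of $\Xi$ at $\ell$ is nonzero. So there are an integer $k\geq0$ and an arbitrarily small real linear form $\ell'$ such that $\ell_y=\ell+\ell'/y$ satisfies
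\begin{equation}\label{eq:lower}
|\Xi(\ell_y)|\gtrsim y^{-k}\qquad\text{for large }y.
\end{equation}

For a K\"ahler class $\alpha$ on $X_s$, Theorem~\ref{thm:mass} gives $|\alpha|\lesssim s\,\ell(\alpha)$. If $\ell'$ is small enough, then $\ell_y\geq\ell/2$ on the K\"ahler cone of $X_s$ whenever $y_0\leq s\leq y$. By Lemmas~\ref{lem:transport} and~\ref{lem:project}, the path $s\mapsto\ell_y\circ g_s$ stays in $\mathcal T$ for these $s$. It is tangent to the action of $\fg$, and so
\[
\Xi(\ell_y)=\Xi(\ell_y\circ g_y).
\]

Put $\mu(y)=\inf_{\alpha\in\mathcal O}\ell(g_y\pr\alpha)$. For some constant $c>0$, we get
\[
|\Xi(\ell_y)|\leq\int_{G'}e^{-\ell(g_y\pr g\alpha_0)/2}\,dg
\leq e^{-\mu(y)/4}\int_{G'}e^{-c|g_y\pr g\alpha_0|/y}\,dg
\lesssim e^{-\mu(y)/4}y^A,
\]
where the last step uses Lemma~\ref{lem:haar}. Comparison with \eqref{eq:lower} shows that $\mu(y)\lesssim\log y$. The classes $g_y\pr\alpha$ are K\"ahler of volume at least one, so we obtain $\alpha_y$ by rescaling one of them.
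\end{proof}

\section{The weight filtration in degree two}\label{sec:two}

\begin{lem}\label{lem:twoform}
Let $\sigma$ be a section of $f_*\Omega^2_{X/\Delta}(\log Y)$ and let $k\in\{0,1,2\}$. If the class of $\sigma|_Y$ does not lie in $W_{k+1}H^2$, then
\[
\int_{X_y}\sigma\wedge\bar\sigma\wedge\alpha_y^{n-2}\gtrsim y^k(\log y)^{-n^2}.
\]
\end{lem}
\begin{proof}
By (S3), $\sigma$ has a nonzero $k$-fold residue along some $Y_J$ with $|J|=k+1$. Take coordinates $(z_0,\dots,z_k,w)$ at a general point of $Y_J$, with $t=z_0\cdots z_k$. Then $\sigma$ has a term
\[
\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_k}{z_k}\wedge dw_B,\qquad|B|=2-k,
\]
whose coefficient does not vanish at the origin. Let $U_y\subset X_y$ be the set where $w$ lies in a small fixed ball and all $|z_j|\leq e^{-y}$. By \eqref{eq:metric}, $|\sigma|_{\eta_y}^2\gtrsim y^k$ on $U_y$, and the $\eta_y$-volume of $U_y$ is bounded below.

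By Yau's theorem \cite{Yau}, there is a K\"ahler form $\omega\in\alpha_y$ with $\omega^n=c_y\eta_y^n$ for a constant $c_y$. By \eqref{eq:volbound}, $c_y\gtrsim1$. By Theorems~\ref{thm:mass} and~\ref{thm:volume}, $M(\omega)\lesssim\log y$.

So on a subset of $U_y$ of at least half its volume, the eigenvalues of $\omega$ with respect to $\eta_y$ are $O(\log y)$. Their product is $c_y$, and hence $\omega\gtrsim(\log y)^{1-n}\eta_y$ on this subset. Integrating the nonnegative form $\sigma\wedge\bar\sigma\wedge\omega^{n-2}$ over it gives the estimate.
\end{proof}

\begin{thm}\label{thm:two}
On $H^2$, the filtration $W$ is the monodromy filtration centered at $2$.
\end{thm}
\begin{proof}
We first show that $N^k$ is injective on $\hat I^{2,k}H^2$ for $k=1,2$. Suppose that $v\neq0$ is in the kernel. Let $\sigma$ be the relative $2$-form corresponding to the section $e^{\Gamma(t)}e^{\ii\delta}v$ of $F^2(t)$. Lemma~\ref{lem:twoform} applies to it. Put
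\[
E_y=e^{\ii N}y^{D/2}e^{\Gamma(t)}e^{\ii\delta}y^{-D/2}=e^{\ii N}+O(1/y).
\]
By \eqref{eq:normal}, we have $y^{D/2}F_{\ii y}=E_y\hat F$ and $y^{D/2}[\sigma|_{X_y}]=y^{k/2}E_yv$. The class $\hat\alpha=y^{D/2}\alpha_y$ lies in $E_y\hat F^1$, and $|\hat\alpha|\lesssim\log y$ by Theorems~\ref{thm:mass} and~\ref{thm:volume}.

Since $N^j\bar v\in\hat I^{k-j,2-j}$ and $N^k\bar v=0$, the class $u=e^{-2\ii N}\bar v$ lies in $\hat F^1$. Therefore $\int E_yv\cdot E_yu\cdot\hat\alpha^{n-2}=0$, because $\hat F^{n+1}=0$. On the other hand, $\overline{E_yv}=E_yu+O(1/y)$. As $y^{D/2}$ is a real algebra automorphism that preserves the integral,
\[
\int_{X_y}\sigma\wedge\bar\sigma\wedge\alpha_y^{n-2}
=y^k\int E_yv\cdot\overline{E_yv}\cdot\hat\alpha^{n-2}
=O\bigl(y^{k-1}(\log y)^{n-2}\bigr).
\]
This contradicts Lemma~\ref{lem:twoform}.

So $N^2\colon\hat I^{2,2}\to\hat I^{0,0}$ and $N\colon\hat I^{2,1}\to\hat I^{1,0}$ are injective. The equality $h^{2,0}(X_t)=h^{0,2}(X_t)$ says that
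\[
\dim\hat I^{2,2}+\dim\hat I^{2,1}=\dim\hat I^{0,0}+\dim\hat I^{1,0}.
\]
Hence both maps are bijective. Together with complex conjugation, this proves the theorem.
\end{proof}

\section{Construction of the limiting mixed Hodge structure}\label{sec:limit}

\subsection{Splitting the period map}
Let $\fd$ be the Lie algebra of real derivations of $H$ of degree zero that vanish on $H^{2n}$. Let $\fd_0$ be the ideal of those that also vanish on $H^2$.

An element $\xi\in\fd_0$ preserves the Lefschetz decomposition and the polarizations attached to a K\"ahler class on a smooth fiber. Its adjoint for the Hodge metric is therefore $-C^{-1}\xi C$, which again lies in $\fd_0$. So the trace form on $H$ is nondegenerate on $\fd_0$. Taking the orthogonal complement gives a decomposition into commuting ideals
\[
\fd=\fd_0\oplus\fd_1,
\]
where $\fd_1$ acts faithfully on $H^2$. Subscripts $0$ and $1$ will denote components. The decomposition is preserved by $\Ad T_s$. It is also compatible with the bigrading $\hat I$, which is defined by elements of $\fd_\C$. In particular $D_1$ preserves $\hat F$.

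Put $u_j(\zeta)=e^{\zeta N_j}e^{\Gamma_j(t)}e^{\ii\delta_j}$, so that $F_\zeta=u_1(\zeta)u_0(\zeta)\hat F$. We define a new filtration
\[
\Phi_\zeta=e^{\zeta N_1}u_0(\zeta)\hat F=e^{\zeta N}e^{\Gamma_0(t)}e^{\ii\delta_0}\hat F.
\]
It is holomorphic in $\zeta$, satisfies $\Phi_{\zeta+1}=e^N\Phi_\zeta$, and equals $e^{\zeta N}\hat F$ on $H^2$. Griffiths transversality for $F_\zeta$ gives $u_0^{-1}u_0'\in\hat F^{-1}\fd_\C$. Since also $N_1\in\hat F^{-1}\fd_\C$, the filtration $\Phi_\zeta$ satisfies Griffiths transversality.

By Theorem~\ref{thm:two}, the operators $N$ and $D$ on $H^2$ belong to an $\mathfrak{sl}_2$-triple $(N^+,D,N)$. The space $H^2$ is then a sum of tensor products of symmetric powers of the standard representation with pure Hodge structures. Consequently $F_\sharp=e^{\ii N}\hat F$ is a Hodge structure of weight two on $H^2$. Its Hodge derivation $h_\sharp$ is the sum of $\pm(N^+-N)$ and an operator commuting with the triple.

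Put $b_\zeta=y^{D_1/2}e^{-xN_1}$. Then
\begin{equation}\label{eq:rescale}
b_\zeta F_\zeta=e^{\ii N_1}\varepsilon(\zeta)u_0(\zeta)\hat F,\qquad
b_\zeta\Phi_\zeta=e^{\ii N_1}u_0(\zeta)\hat F,
\end{equation}
where $\varepsilon(\zeta)=y^{D_1/2}e^{\Gamma_1(t)}e^{\ii\delta_1}y^{-D_1/2}$ tends to $1$ uniformly as $y\to\infty$. In particular $b_\zeta F_\zeta\to F_\sharp$ on $H^2$. So $h_\sharp$ is the limit of the restrictions of $\Ad(b_\zeta)h_\zeta$, and we may regard it as an element of $\fd_1$.

The component of $h_\sharp$ of weight $2$ for $\ad D$ is $\pm N^+$. Hence the whole triple lies in $\fd_1$. We write $\fs$ for its span, which is zero if $N$ vanishes on $H^2$.

\begin{lem}\label{lem:gauge}
For large $y$ there are real algebra automorphisms $k_\zeta$ of $H$, continuous in $\zeta$ and preserving the integral, such that $\Phi_\zeta=k_\zeta F_\zeta$ and $k_{\zeta+1/e}=Tk_\zeta T^{-1}$.
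\end{lem}
\begin{proof}
The operator $\ad h_\sharp$ gives $\fd_1$ a Hodge structure of weight zero. Since $\fd_1$ acts faithfully on $H^2$, its $F^0$ is $\Ad(e^{\ii N_1})\hat F^0\fd_{1,\C}$. The real subspace $\fp=[h_\sharp,\fd_1]$ is a complement to $F^0$ in $\fd_{1,\C}$. By the inverse function theorem,
\[
e^{\ii N_1}\varepsilon(\zeta)=e^{A(\zeta)}e^{\ii N_1}e^{B(\zeta)}
\]
with small $A(\zeta)\in\fp$ and $B(\zeta)\in\hat F^0\fd_{1,\C}$. The factor $e^{B(\zeta)}$ commutes with $u_0$ and fixes $\hat F$. By \eqref{eq:rescale}, we may take $k_\zeta=b_\zeta^{-1}e^{-A(\zeta)}b_\zeta$.

By Theorem~\ref{thm:two}, $T_s$ is an automorphism of $(H^2,W,F)$. So it fixes $F_\sharp$ and commutes with $h_\sharp$, $D_1$ and $N_1$. Now $A(\zeta)$ is the unique small element of $\fp$ with $e^{A(\zeta)}F_\sharp=b_\zeta F_\zeta$ on $H^2$. Since $b_{\zeta+1/e}F_{\zeta+1/e}=T_sb_\zeta F_\zeta$ on $H^2$, we get $A(\zeta+1/e)=\Ad(T_s)A(\zeta)$. The formula for $k_{\zeta+1/e}$ follows, because $N_0$ commutes with $\fd_1$.
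\end{proof}

\subsection{The polarization}
By Lemma~\ref{lem:gauge}, $\Phi_\zeta$ is a Hodge structure on the algebra $H$. Its Hodge--Riemann cone $\cC_\zeta=k_\zeta\cC_{X_\zeta}$ is convex, and $T\cC_\zeta=\cC_{\zeta+1/e}$.

\begin{lem}\label{lem:L}
There is a class $L\in H^2\cap\hat F^1$ with $NL=0$ and $T_sL=L$ that lies in $\cC_\zeta$ for all $\zeta$ with $y$ large.
\end{lem}
\begin{proof}
Fix $\zeta$ and consider the Hodge structure $b_\zeta\Phi_\zeta$, which equals $F_\sharp$ on $H^2$. Its Weil operator acts on $\fs$ by $\exp(\frac\pi2\ad h_\sharp)$, and this is a Cartan involution. So the $\theta$-fixed real form of $\fs_\C$ generates a compact connected group, which preserves the convex cone $b_\zeta\cC_\zeta$.

Take a real $(1,1)$-class in this cone, and let $L$ be its average over the compact group. Then $L\in b_\zeta\cC_\zeta$. Averaging is the projection to the $\fs$-invariants, which is real and commutes with $h_\sharp$. So $L$ is real, $\fs$-invariant and contained in $F^1_\sharp$. It follows that $NL=0$, that $L\in\hat F^1$, and that $L=b_\zeta^{-1}L\in\cC_\zeta$.

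The class $L$ has type $(1,1)$ for every $\Phi_{\zeta'}$ and satisfies hard Lefschetz. Choose a path $\zeta(s)$ starting at $\zeta$, with $g_s$ as in \S\ref{sec:volume}. Then $(k_{\zeta(s)}g_s)^{-1}L$ is a path of hard Lefschetz classes in $V_{X_\zeta}$ that starts in $\cC_{X_\zeta}$, so it stays there. Hence $L\in\cC_{\zeta'}$ for all $\zeta'$.

The class $T_sL=TL$ has the same properties. By convexity, we may replace $L$ by its average under $T_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:L} and \eqref{eq:HR}, $\Phi_\zeta$ defines on the $L$-primitive part of each $H^m$ a polarized real variation of Hodge structure over a punctured disk. Its monodromy is $e^N$ and its limit filtration is $F'=e^{\ii\delta_0}\hat F$.

Schmid's theorem \cite[Theorem 6.16]{Sch} (see \cite{SS} for variations without a lattice) says that the limit filtration and the monodromy filtration of such a variation form a mixed Hodge structure polarized by $N$. Together with the Lefschetz decomposition for $L$, this gives (P1)--(P3) for $F'$.

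Finally, $F=e^{\ii\delta_1}F'$. The element $\delta_1$ of the $\fs$-module $\fd_1$ is annihilated by $\ad N$ and has weights at most $-2$. Hence
\[
\delta_1\in\ker(\ad N)\cap\operatorname{im}(\ad N)^2,
\]
and so $\delta_1$ lowers $W(N)$ by two on all of $H$. Therefore $F$ and $F'$ induce the same filtration on $\gr^{W(N)}H$, and (P1)--(P3) hold for $F$.
\end{proof}

\section{Local invariant cycle theorem}\label{sec:lic}

\begin{proof}[Proof of Theorem~\ref{thm:lic}]
For $m\leq2$, the assertion about $W$ follows from Lemma~\ref{lem:one} and Theorem~\ref{thm:two}. Poincar\'e duality gives it for $m\geq2n-2$. In these degrees $\ker N\subset W_mH^m$.

We now use the standard weight argument. On the semistable model, the Wang sequence and the local cohomology sequence give exact sequences of mixed Hodge structures
\[
H^m(X\setminus Y)\to\ker N\to0,\qquad H^m(Y)\to H^m(X\setminus Y)\to H^{m+1}_Y(X).
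\]
Their construction only uses that the $Y_i$ are K\"ahler \cite[Chapter 11]{PS}. The last group is $H_{2n+1-m}(Y)(-n-1)$ and has weights at least $m+1$. By strictness, a class in $\ker N$ lifts to $W_mH^m(X\setminus Y)$, and hence to $H^m(Y)=H^m(X)$.

For the original family, lift an invariant class to the semistable model and push the lift forward to the original total space. The result restricts on a smooth fiber to $e$ times the given class.
\end{proof}

\end{document}
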